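# The Lightest Higgs Mass in Supersymmetry: A Bound for Every Gauge Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the MSSM the lightest Higgs boson is no heavier than the Z at tree level. Singlets, triplets and new gauge forces all relax this bound, and the effect of new gauge forces has so far been worked out model by model. We derive a tree-level bound which holds for every gauge group, chiral matter content, renormalizable superpotential and set of soft terms, provided that the one-loop running has no Landau pole below a scale $\Lambda$. Let $M$ be the largest gauge boson mass that a vev $v$ in a Higgs multiplet can produce, using the running couplings; in the MSSM this is the running Z mass. Then $m_h^2\le KM^2+O(v^2/\ln\Lambda)$, with $K\le17$ however large the group is. For a class containing the usual U(1), SU(2) and SU($N$) extensions we find $K=5$, and in this class the complete bound, including its dependence on $\Lambda$, is optimal. We also obtain a bound in terms of measured couplings for any number of extra U(1) factors, and a closed-form bound for the Standard Model gauge group which includes the top quark.

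**Contents**

1. Introduction and Motivation
2. The Theories Considered
3. A First Example
4. How Gauge Invariance Drives a Cubic Coupling
5. Thresholds, and a Complication
6. The Bound on the Higgs Mass
7. Bounds in Terms of Measured Couplings

## 1 Introduction and Motivation

### 1.1 The classic bound and its extensions

One of the main results in Aitchison's lectures [1] is the tree-level inequality [2]

$$m_h\le m_Z|\cos2\beta| . \tag{1}$$

It holds because the only quartic Higgs coupling of the MSSM is a $D$-term. The radiative corrections to (1) are now known to high order [3]. Our concern is with how (1) itself changes when the model is enlarged.

A new field coupled to two Higgs doublets adds an $F$-term to the quartic coupling, and a new gauge force adds a $D$-term [4]. General mass bounds can be written in terms of the new couplings [5], but they say little until those couplings are limited. The usual requirement is that there be no Landau pole below some high scale. Kane, Kolda and Wells [6] argued that a calculable limit then always exists. Espinosa and Quirós [7] evaluated it numerically for the Standard Model (SM) gauge group with singlets and triplets. They found about 205 GeV, including radiative corrections.

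Batra, Delgado, Kaplan and Tait [8] then showed that an asymptotically free SU(2) acting on the Higgs allows 350 GeV, and also supports a larger singlet coupling. Other gauge extensions are studied in [9]. So a general bound cannot be a fixed number. Like (1), it must compare $m_h$ with a gauge coupling.

Here there seems to be an obstacle. The gauge term which holds back the growth of a Yukawa coupling [10] is proportional to a Casimir, and Casimirs grow with the size of the group. A large enough group might therefore support an arbitrarily large $F$-term at fixed gauge coupling.

### 1.2 What will be shown

We shall show that this cannot happen. Gauge invariance forces a large cubic coupling to be accompanied by many related ones, and these speed up its running in step with the Casimir. The outcome is

$$m_h^2\le 5M^2+\frac{16\pi^2v^2}{7\ln(\Lambda/Q_0)} \tag{2}$$

for a wide class of theories, where $Q_0$ is the scale of the soft terms. A bound of the same form, with larger universal constants, holds for all the theories of section 2. The precise statement is in section 6. We know of no earlier bound which is uniform in the gauge group and leaves no superpotential coupling as a free parameter.

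## 2 The Theories Considered

### 2.1 Fields, couplings and running

We make four assumptions.

(a) Between $Q_0$ and $\Lambda$ there is a finite sequence of renormalizable $N=1$ gauge theories. Each has a compact connected gauge group $G$ containing the SM group, and canonically normalized chiral fields in a finite-dimensional representation $E$. The cubic part of the superpotential is $\frac16Y(\Phi,\Phi,\Phi)$, with $Y$ symmetric.

(b) At each threshold, heavy multiplets are removed by tree-level supersymmetric matching. Labelling the theories below and above by $-$ and $+$, we have $G_-\subset G_+$ and $E_-\subset E_+$. The cubic couplings and kinetic terms below are the restrictions of those above. Any mixing between light and heavy fields is allowed.

(c) The couplings run according to the one-loop equations, and $Y$ is finite for $Q<\Lambda$.

(d) At $Q_0$, supersymmetry is broken by arbitrary gauge-invariant terms of dimension at most three. Fields which are not heavy compared with these terms are kept in the theory at $Q_0$, so non-decoupling $F$- and $D$-terms are included.

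> **Notational Aside.** The inner product $\langle\,,\rangle$ is antilinear in its first argument. $Y(w,\cdot,\cdot)$ is the matrix $Y_{ijk}w^i$, and $\|\ \|^2$ is the sum of the squared moduli of its entries. The Hermitian generators $T_a$ include the gauge couplings and are orthonormal with respect to the gauge kinetic term, which takes care of kinetic mixing. A *unit generator* is a real combination $\sum_a\xi_aT_a$ with $\sum_a\xi_a^2=1$. The Casimir is $C=\sum_aT_a^2$.

Put $t=\ln(Q/Q_0)/8\pi^2$ and $L=\ln(\Lambda/Q_0)/8\pi^2$. The one-loop equation for $Y$ is [11]

$$\frac{dY}{dt}(a,b,c)=\tfrac12\big[Y(\gamma a,b,c)+Y(a,\gamma b,c)+Y(a,b,\gamma c)\big], \tag{3}$$

where the Hermitian matrix $\gamma$ is given by

$$\langle w,\gamma w\rangle=\Gamma(w)-2\langle w,Cw\rangle,\qquad \Gamma(w)\equiv\tfrac12\|Y(w,\cdot,\cdot)\|^2 . \tag{4}$$

Both terms are gauge invariant, so neither connects inequivalent multiplets.

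### 2.2 The Higgs mass and the two quartic couplings

We first recall a standard argument [5]. Let $P$ be the element $-1$ of SU(2)$_L$. Fields of integer weak isospin are even under $P$, and the others are odd. Write a local minimum of the tree-level potential $\mathcal V$ as $\phi_{\rm e}+vn$, where $\phi_{\rm e}$ is even and $n$ is an odd unit vector. The even vevs are unrestricted.

We choose the gauge which minimizes $v$, and suppose that $v>0$. Stationarity under gauge transformations then says that $n$ is orthogonal to the would-be Goldstone directions. When doublets alone give the W its mass, $v=174$ GeV.

Invariance under $P$ makes $\mathcal V(\phi_{\rm e}+rn)$ even in $r$. It therefore equals $\mathcal V_0+\mathcal V_2r^2+(F+D)r^4$, with

$$F=\tfrac14|Y(n,n,\cdot)|^2,\qquad D=\tfrac12\sum_a\langle n,T_an\rangle^2 . \tag{5}$$

At the minimum $r=v$, the second derivative with respect to the canonical field $\sqrt2\,r$ is $4v^2(F+D)$. This is a weighted average of the squared masses of the physical scalars that overlap with $n$. The lightest of these, which we call $h$, satisfies

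$$m_h^2\le4v^2(F+D). \tag{6}$$

In the MSSM, $F=0$ and $D=\frac18(g^2+g'^2)\cos^22\beta$, which gives back (1).

### 2.3 Higgs multiplets and the mass $M$

At any scale, call an irreducible representation $R$ of $G$ occurring in $E$ a *Higgs multiplet* if it contains one of the SM representations in which $n$ has a component. Let $E_H$ be the span of all the Higgs multiplets, and $E_\perp$ its orthogonal complement. The matrix $\gamma$ preserves both spaces.

Three numbers are attached to each $R$:

- $C_R$, its Casimir;
- $\nu_R$, the largest eigenvalue of $T^2$ on $R$ over all unit generators $T$, which is the squared length of the highest weight;
- $d_R$, the smallest real dimension of the $G$-orbit of a non-zero vector of $R$.

Let $\nu(t)$ be the largest $\nu_R$ among the Higgs multiplets, and define

$$\bar\nu=\sup_{0\le t<L}\nu(t),\qquad M^2=2\bar\nu v^2 . \tag{7}$$

A vev $vw$, with $|w|=1$, gives the gauge boson associated with $T$ a mass term $2v^2|Tw|^2$. So $M$ is the largest gauge boson mass that a vev of length $v$ in a Higgs multiplet could produce. For the SM group, $\nu=(g^2+g'^2)/4$ and $2\nu v^2=m_Z^2$.

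The $D$-term is now easily dealt with. Since $2D$ is the maximum of $\langle n,Tn\rangle^2$ over unit generators,

$$D\le\tfrac12\nu(0). \tag{8}$$

The real work is to bound $F$.

## 3 A First Example

Take $G={\rm SU}(N)$, a Higgs field $H$ in the defining representation, and a symmetric tensor $\Delta$, with

$$W=\chi\,\Delta_{ij}H^iH^j . \tag{9}$$

Then $F=\chi^2$. From (4), $\Gamma=2(N+1)\chi^2$ for $H$ and $\Gamma=2\chi^2$ for $\Delta$. With $\nu=g^2(N-1)/2N$, the Casimirs are $(N+1)\nu$ and $(2N+4)\nu$ respectively. Hence

$$\frac{d\ln\chi^2}{dt}=(4N+6)\,(\chi^2-2\nu). \tag{10}$$

The gauge term grows with $N$, as expected. But the Yukawa term grows at exactly the same rate, and the two balance at $F=2\nu$ for every $N$. At this value $4v^2(F+D)=10\nu v^2=5M^2$.

Notice also that $4N+6=2(d+4)$, where $d=2N-1$ is the dimension of the orbit of $H$. We now show that this way of writing the coefficient gives an inequality for any group and any superpotential.

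## 4 How Gauge Invariance Drives a Cubic Coupling

### 4.1 An inequality for invariant cubic forms

Let $Z$ be a $G$-invariant symmetric trilinear form, and let $\sigma>0$ be the maximum of $|Z(u,u,u)|$ over unit vectors. Choose a maximizing $u$, with its phase such that $Z(u,u,u)=\sigma$. Stationarity gives

$$Z(u,u,w)=\sigma\langle u,w\rangle\quad\text{for all }w. \tag{11}$$

For any Hermitian generator $T$, gauge invariance says

$$2Z(u,Tu,w)+Z(u,u,Tw)=0 .$$

Taking $w=u$ shows that $\langle u,Tu\rangle=0$. For general $w$, equation (11) gives

$$Z(u,Tu,w)=-\tfrac12\sigma\langle Tu,w\rangle . \tag{12}$$

Now put $w=T'u$. The left side is symmetric in $T$ and $T'$, so $\langle Tu,T'u\rangle$ is real.

The vectors $Tu$ form a real vector space whose dimension $d$ is that of the orbit of $u$. Since their inner products are real, this space has a basis $e_1,\dots,e_d$ which is orthonormal in the Hermitian sense. Each $e_k$ is also orthogonal to $u$. Extend $u,e_1,\dots,e_d$ to an orthonormal basis. The matrix $Z(u,\cdot,\cdot)$ then has one diagonal entry $\sigma$, and $d$ diagonal entries $-\sigma/2$. We conclude that

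$$\|Z(u,\cdot,\cdot)\|^2\ge\tfrac14(d+4)\,\sigma^2 . \tag{13}$$

> The vanishing of $\langle u,Tu\rangle$ is the familiar link between holomorphic invariants and $D$-flat directions [12]. The factor $\frac12$ in (12) is a relative of the Peirce eigenvalue $\frac12$ which accompanies continuous families of idempotents in commutative algebras [13].

### 4.2 Casimirs and orbits

We need four facts about Higgs multiplets.

**(i) $d_R\ge3$.** Suppose some non-zero $w\in R$ had an orbit of dimension at most 2. Then for every $g\in G$ the vector $gw$ would be fixed by a circle subgroup of SU(2)$_L$. Every such circle contains $P$. Since the vectors $gw$ span $R$, we would have $P=1$ on $R$. This is impossible, because $R$ contains odd fields.

**(ii) $C_R\le d_R\nu_R$.** Take a unit vector $w$ on a smallest orbit, and choose the $T_a$ so that all but $d_R$ of them annihilate it. Then $C_R=\sum_a|T_aw|^2\le d_R\nu_R$.

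**(iii) Any constituent of $R_1\otimes R_2$ has Casimir at most $C_{R_1}+C_{R_2}+2\nu$.** A representation of highest weight $\lambda$ has Casimir $\lambda\cdot(\lambda+2\rho)$, where $\rho$ is half the sum of the positive roots. Let $\lambda=\lambda_1+\lambda_2$ be the sum of the two highest weights. If a constituent has highest weight $\mu$, then $\lambda-\mu$ is a sum of positive roots. So $(\lambda-\mu)\cdot(\lambda+\mu+2\rho)\ge0$, and the largest Casimir is that of $\lambda$. This equals $C_{R_1}+C_{R_2}+2\lambda_1\cdot\lambda_2$, and $\lambda_1\cdot\lambda_2\le\nu$.

For the last fact, define

$$c_R=\frac{4C_R/\nu_R+2}{d_R+4}. \tag{14}$$

By (ii), $c_R<4$ always. Say that $R$ is of *unitary type* if each simple factor of $G$ acts on it either trivially, or as the defining representation (or its conjugate) of a special unitary or symplectic group. The Abelian charges are arbitrary. Examples are doublets and bidoublets of products of SU(2)'s, the $\mathbf5$ of SU(5), and the $(\mathbf1,\mathbf3,\bar{\mathbf3})$ of SU(3)$^3$.

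**(iv) $c_R\le2$ if $R$ is of unitary type.** Both $C_R$ and $\nu_R$ are sums over the factors of $G$. The ratio of the two contributions is 1 for the Abelian part, and $N+1$ for a defining representation of dimension $N$. If $N$ is the largest such dimension occurring in $R$, then $C_R/\nu_R\le N+1$. Under the corresponding factor, $R$ is a sum of copies of $\mathbb C^N$, and that factor is transitive on the unit sphere of $\mathbb C^N$. Hence $d_R\ge2N-1$, and $c_R\le(4N+6)/(2N+3)=2$.

From now on, $c$ is any positive number with $c\ge c_R$ for all the Higgs multiplets at all scales.

### 4.3 The running of the largest coupling

Let $\hat Y$ be the part of $Y$ which contains at least two fields from $E_H$. Writing $u=h+z$, with $h\in E_H$ and $z\in E_\perp$,

$$\hat Y(u,u,u)=Y(h,h,h)+3Y(h,h,z).$$

This form is gauge invariant. The quantity we shall follow is

$$x=\tfrac3{16}\sigma^2,\qquad \sigma=\max_{|u|=1}|\hat Y(u,u,u)| . \tag{15}$$

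**Step 1: $x$ bounds $F$.** Let $a\in E_H$ and $b\in E$ be orthogonal, with $|a|^2+|b|^2=1$. At $u=e^{i\theta}a+b$, the value of $\hat Y(u,u,u)$ is a trigonometric polynomial bounded by $\sigma$. Its coefficient of $e^{2i\theta}$ is then bounded by $\sigma$ too, so

$$3|Y(a,a,b)|\le\sigma . \tag{16}$$

Let $\tau$ be the unit vector with $Y(n,n,\tau)=2\sqrt F$. It is even, and hence orthogonal to $n$. Taking $a=\sqrt{2/3}\,n$ and $b=\tau/\sqrt3$ gives

$$F\le x(0). \tag{17}$$

**Step 2: the Casimir at the maximum.** Suppose $\sigma>0$, and let $u=h+z$ be a maximizer as in section 4.1. Equation (11) gives

$$Y(h,h,w)=\sigma\langle z,w\rangle\quad\text{for }w\in E_\perp . \tag{18}$$

In particular $Y(h,h,z)=\sigma|z|^2$, and so $Y(h,h,h)=\sigma(1-3|z|^2)$. At the unit vector $-h+z$ the form therefore takes the value $\sigma(6|z|^2-1)$. This cannot exceed $\sigma$, so $|z|^2\le\frac13$.

Among the Higgs multiplets in which $h$ has a component, let $R$ have the largest Casimir. By (18), $z$ lies in conjugates of constituents of products of two such multiplets. Fact (iii) then gives

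$$6\langle u,Cu\rangle\le6\left[\tfrac23C_R+\tfrac13(2C_R+2\nu)\right]=8C_R+4\nu\le2(d_R+4)\,c\nu . \tag{19}$$

Also, the stabilizer of $u$ fixes a non-zero vector of $R$. The orbit of $u$ thus has dimension at least $d_R$.

**Step 3: the rate of change.** Since $\gamma$ preserves $E_H$ and $E_\perp$, the form $\hat Y$ obeys (3) with the full matrix $\gamma$. Between thresholds $\sigma$ is a maximum of smooth functions over a compact set, so it is locally Lipschitz. For almost all $t$ its derivative can be computed with the maximizer held fixed. Using (11),

$$\frac{d\ln x}{dt}=3\langle u,\gamma u\rangle=3\Gamma(u)-6\langle u,Cu\rangle . \tag{20}$$

Now $\Gamma(u)=\Gamma(h)+\Gamma(z)$, and the same splitting holds with $\hat Y$ in place of $Y$. Passing from $Y$ to $\hat Y$ only deletes entries from the matrices $Y(h,\cdot,\cdot)$ and $Y(z,\cdot,\cdot)$. Hence $\Gamma(u)\ge\frac12\|\hat Y(u,\cdot,\cdot)\|^2$. Inserting (13), and then (19), we obtain

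$$\frac{d\ln x}{dt}\ \ge\ 2(d_R+4)\,x-6\langle u,Cu\rangle\ \ge\ 2(d_R+4)\,(x-c\nu). \tag{21}$$

This is the promised generalization of (10). With fact (i), it implies

$$\frac{dx}{dt}\ge14\,x\,(x-c\bar\nu)\qquad\text{whenever }x\ge c\bar\nu . \tag{22}$$

The size of the group has now disappeared.

## 5 Thresholds, and a Complication

### 5.1 Crossing a threshold

To use (22) all the way up to $\Lambda$, we need to know that $x$ does not jump down at a threshold. We always have $E_H^-\subset E_H^+$, because $E_H$ is the span of the $G$-orbits of the fields with Higgs quantum numbers.

If the gauge group does not change, then $E_\perp^-\subset E_\perp^+$ as well. In that case $\hat Y_-$ is a restriction of $\hat Y_+$, and $x_-\le x_+$.

If the group is enlarged, some fields of $E^-_\perp$ may become members of Higgs multiplets. Suppose, however, that the theory below has no cubic coupling among three Higgs multiplets. Then $\sigma_-=3|Y(h,h,z)|$ for an orthogonal pair with $h\in E_H^-$ and $|h|^2+|z|^2=1$. Applying (16) in the theory above gives $x_-\le x_+$ again.

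We call a theory *regular* if every threshold is of one of these two kinds. This is a mild condition. If $P$ is central in $G_-$, all its Higgs multiplets are odd, and three of them cannot couple. So a theory is regular if its gauge group never changes. It is also regular if any number of enlargements with $P$ central (by U(1) or SU(2) factors, for example) are followed by one arbitrary enlargement.

### 5.2 Theories which are not regular

In the remaining cases we can proceed at the cost of a factor of 2. On the external direct sum $E_H\oplus E$, define a symmetric form by

$$\tilde Y(u,u,u)=3Y(h,h,z),\qquad u=(h,z).$$

Its maximum $\tilde\sigma$ on the unit sphere is reached at $|z|^2=\frac13$, and

$$\tilde x\equiv\tfrac3{16}\tilde\sigma^2=\max_{w\in E_H,\ |w|=1}\tfrac14|Y(w,w,\cdot)|^2 .$$

Evidently $F\le\tilde x(0)$, and $\tilde x$ cannot jump down at any threshold.

The form $\tilde Y$ obeys (3), with $\gamma$ acting on each summand. The maximizing $z$ is proportional to the conjugate of $Y(h,h,\cdot)$, so Step 2 again gives (19) and the bound on the orbit dimension. The only change is in Step 3. The matrix $\tilde Y(u,\cdot,\cdot)$ consists of one block taken from $Y(z,\cdot,\cdot)$ and two blocks taken from $Y(h,\cdot,\cdot)$. Therefore

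$$\Gamma(h)+\Gamma(z)\ge\tfrac14\|\tilde Y(u,\cdot,\cdot)\|^2 ,$$

and (21) is replaced by

$$\frac{d\ln\tilde x}{dt}\ge(d_R+4)(\tilde x-2c\nu).$$

Thus $\tilde x/2$ satisfies (22).

## 6 The Bound on the Higgs Mass

### 6.1 The general result

Suppose that $x(0)>c\bar\nu$. By (22), $x$ increases, and the negative quantity $\ln(1-c\bar\nu/x)$ grows at a rate of at least $14c\bar\nu$. Thresholds can only raise it. By assumption (c) it stays negative for $t<L$. It follows that

$$x(0)\le\frac{c\bar\nu}{1-e^{-14c\bar\nu L}} . \tag{23}$$

This holds trivially if $x(0)\le c\bar\nu$. For a theory which is not regular, it holds for $\tilde x(0)/2$. We now combine (6), (8), (17) and (23), and use $1/(1-e^{-a})\le1+1/a$.

**Theorem.** *Under assumptions (a)–(d), the tree-level mass of the lightest Higgs boson satisfies*

$$m_h^2\ \le\ M^2\left[1+\frac{2\epsilon c}{1-\exp(-7cLM^2/v^2)}\right]\ \le\ (1+2\epsilon c)\,M^2+\frac{16\pi^2\epsilon\,v^2}{7\ln(\Lambda/Q_0)} , \tag{24}$$

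*where $\epsilon=1$ for a regular theory and $\epsilon=2$ otherwise. One may always take $c=4$. If all the Higgs multiplets are of unitary type, one may take $c=2$.*

The coefficient $K=1+2\epsilon c$ of $M^2$ therefore has the following values.

| | Unitary type | Arbitrary Higgs multiplets |
|---|---|---|
| Regular | 5 | 9 |
| Not regular | 9 | 17 |

For a given representation, (14) may give a better constant. The $\mathbf{10}$ of SO(10), for example, has $C_R/\nu_R=9$ and $d_R=9$, so $c_R=38/13$.

### 6.2 Why the case $K=5$ cannot be improved

Take the electroweak group SU(2)$\times$U(1), with two vector-like pairs of doublets and a pair of triplets of hypercharge $\pm1$. The model is anomaly free. Its total SU(2) index is $2+4=6$, so $g$ does not run at one loop. It is regular, and its Higgs multiplets are of unitary type.

Let the superpotential be (9), for one doublet $H$ and one triplet $\Delta$. Then

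$$\frac{d\ln\chi^2}{dt}=14\chi^2-7g^2-3g'^2 .$$

There is no pole below $\Lambda$ if $g'$ is small and

$$\chi^2(0)=\frac{g^2/2}{1-e^{-7g^2L}} .$$

Give $H$ a negative soft squared mass and every other scalar a large positive one, and set the remaining soft terms to zero. Only $H$ acquires a vev. The other scalars enter the potential at least quadratically, so they do not mix with it, and

$$m_h^2=4v^2\chi^2+\tfrac12(g^2+g'^2)v^2 .$$

As $g'\to0$ we have $M^2\to g^2v^2/2$, and $m_h^2$ tends to the first bound in (24) with $c=2$ and $\epsilon=1$. Since $g$ and $L$ are arbitrary, *that bound is optimal for every value of $M/v$ and of $\Lambda/Q_0$.*

The number 5 does not rely on strong coupling. At the fixed point $\chi^2=g^2/2$, which is as weakly coupled as we please, $m_h^2=5M^2$ in the same limit.

This example has no quarks, which assumptions (a)–(d) permit. A large top Yukawa coupling can lower the bound, as section 7.2 illustrates.

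## 7 Bounds in Terms of Measured Couplings

The mass $M$ involves gauge couplings at high scales. In two important cases these can be eliminated. We now assume that the gauge couplings, too, are finite below $\Lambda$, and that $n$ lies in the neutral components of colourless doublets of hypercharge $\pm\frac12$. In the final bounds all couplings are evaluated at $Q_0$, with $m_W^2=g^2v^2/2$ and $m_Z^2=(g^2+g'^2)v^2/2$.

Consider a gauge factor which is not enlarged at any threshold. Its $1/g^2$ is piecewise linear in $t$, and adding fields can only lower the slope. So $1/g^2$ is concave and positive on $[0,L)$, and

$$g^2(t)\le\frac{g^2(0)}{1-t/L}. \tag{25}$$

The right side is the extreme case used in [6, 7]. It suggests the variable $s$, defined by $ds=dt/(1-t/L)$, which runs from 0 to $\infty$.

### 7.1 Any number of extra U(1) factors

Let $G={\rm SU}(3)\times{\rm SU}(2)_L\times G'$ at every scale, where $G'$ contains hypercharge and may grow at thresholds. Suppose that the Higgs multiplets are neutral under the non-Abelian factors of $G'$. The number of U(1) factors, their charges, their kinetic mixing and their breaking scales are arbitrary. Since $P$ is central, the theory is regular.

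Let $\mathbf e_i$ be the vector of Abelian charges of the field $i$, with the couplings included. The one-loop equation for the Abelian kinetic matrix gives

$$\frac{d|\mathbf e_i|^2}{dt}=\sum_j(\mathbf e_i\cdot\mathbf e_j)^2 .$$

For a doublet, its own two components contribute $2|\mathbf e_i|^4$.

Next, let the field $i$ couple to two Higgs doublets, so that $\mathbf e_i=-\mathbf e_1-\mathbf e_2$. If the doublets are distinct, the sum is at least

$$|\mathbf e_i|^4+2(\mathbf e_i\cdot\mathbf e_1)^2+2(\mathbf e_i\cdot\mathbf e_2)^2\ge2|\mathbf e_i|^4 .$$

If they are the same doublet, the field is a triplet and itself contributes $3|\mathbf e_i|^4$.

Let $\omega$ be the largest $|\mathbf e_i|^2$ among the Higgs doublets and the fields coupled to two of them. We have shown that $d\omega/dt\ge2\omega^2$. Moreover $\omega$ cannot jump down at a threshold: a unit generator of $G'_-$ is also one of $G'_+$, and only its Abelian part acts on such fields. Finiteness below $\Lambda$ therefore requires

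$$\omega(t)\le\frac1{2(L-t)} .$$

At the maximizer of section 4.3, the SU(2) part of $6\langle u,Cu\rangle$ is at most $7g^2(t)$, and the Abelian part is at most $6\omega$. Put $X=(1-t/L)\,x$. The first inequality in (21), together with (25), becomes

$$\frac{d\ln X}{ds}\ge14X-7g^2(0)-\frac4L .$$

If the right side is positive at $s=0$, then $X$ diverges at finite $s$, that is, below $\Lambda$. Hence $F\le g^2/2+2/(7L)$. Also, (8) gives $D\le g^2/8+1/(4L)$. From (6) we obtain

$$m_h^2\le5m_W^2+\frac{120\pi^2v^2}{7\ln(\Lambda/Q_0)} . \tag{26}$$

For $Q_0=1$ TeV, $\Lambda=2\times10^{16}$ GeV and $g^2=0.41$, we have $1/L=2.58$, and (26) gives about 445 GeV. We do not claim that this number is optimal. Its interest is that it covers all such Abelian extensions at once.

### 7.2 The Standard Model group, with the top quark

Now let $G$ be the SM group at all scales. Let $q$ and $q^c$ be unit vectors for the left-handed top and antitop, in $(\mathbf3,\mathbf2,\frac16)$ and $(\bar{\mathbf3},\mathbf1,-\frac23)$. Put $y=|Y(n,q,q^c)|^2$, so that $y(0)=m_t^2/v^2$.

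This time we follow the actual vev direction. Let $n$, $q$ and $q^c$ evolve by $dw/dt=-\frac12\gamma w$, and normalize them at each $t$. At a threshold $y$ is continuous, and $F$ can only increase. Between thresholds, with $\tau$ as in Step 1, equation (3) gives

$$\frac{d\ln F}{dt}=2\langle n,\gamma n\rangle+\langle\tau,\gamma\tau\rangle,\qquad \frac{d\ln y}{dt}=\sum_{w=n,q,q^c}\langle w,\gamma w\rangle . \tag{27}$$

Write $n=\sin\beta\,n_{\rm u}+\cos\beta\,n_{\rm d}$, and let $k=\sin^2\beta\cos^2\beta\le\frac14$. The covector $Y(n,n,\cdot)$ has components in four inequivalent representations. Correspondingly $F=\sum_aF_a$ and $\tau=\sum_a\sqrt{F_a/F}\,\tau_a$. Keeping only the entries of $Y$ related to each coupling by SU(2), we get the following lower bounds.

| Coupling | Contribution to $\Gamma(n)$ | $\Gamma(\tau_a)$ |
|---|---|---|
| singlet with $n_{\rm u}n_{\rm d}$ | $F_S/k$ | $2F_S/k$ |
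| triplet with $n_{\rm u}n_{\rm d}$ | $3F_0/k$ | $2F_0/k$ |
| triplet with $n_{\rm u}n_{\rm u}$ | $6F_{\rm u}/\sin^2\beta$ | $2F_{\rm u}/\sin^4\beta$ |
| triplet with $n_{\rm d}n_{\rm d}$ | $6F_{\rm d}/\cos^2\beta$ | $2F_{\rm d}/\cos^4\beta$ |

Rows with a vanishing denominator are absent. The top coupling adds at least $3y$ to $\Gamma(n)$, so $\Gamma(n)\ge4F+3y$. It also gives $\Gamma(q)\ge y$ and $\Gamma(q^c)\ge2y$.

Put $p=F_S/F$. In the middle column, use $\sin^2\beta\le1-k$, $\cos^2\beta\le1-k$ and $3/k\ge6/(1-k)$. In the last column, apply the Cauchy–Schwarz inequality to the three triplet rows, noting that $k+\sin^4\beta+\cos^4\beta=1-k$. The result is

$$2\Gamma(n)+\Gamma(\tau)\ge6y+F\left[\frac{2p+2p^2}{k}+\frac{12(1-p)+2(1-p)^2}{1-k}\right].$$

The bracket is at least 14. Indeed, its excess over 14, multiplied by $k(1-k)$, is

$$2p^2+2p-18pk+14k^2\ \ge\ 2p^2-10pk+14k^2\ \ge\ 0 .$$

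Now set $X=(1-t/L)F$ and $U=(1-t/L)y$. Equations (25) and (27) give

$$\frac{d\ln X}{ds}\ge14X+6U-A,\qquad\frac{d\ln U}{ds}\ge4X+6U-B,$$

where, with the couplings at $Q_0$,

$$A=7g^2+3g'^2+\frac1L,\qquad B=\tfrac{16}3g_3^2+3g^2+\tfrac{13}9g'^2+\frac1L .$$

Define $\xi=14X/A$, $\zeta=6U/(B+\frac57A)$ and $J=\xi+\zeta-1$. Adding the inequalities for $d\xi/ds$ and $d\zeta/ds$, we find

$$\frac{dJ}{ds}\ge J\,(A\xi+B\zeta)+\tfrac57A\zeta^2 .$$

If $J(0)>0$, then $dJ/ds\ge\min(A,B)\,J(1+J)$, and $J$ diverges at finite $s$. Hence $J(0)\le0$, and (6) becomes

$$m_h^2\le m_Z^2+\tfrac27Av^2\left(1-\frac{6m_t^2/v^2}{B+\frac57A}\right). \tag{28}$$

Take the inputs of section 7.1, with $g'^2=0.13$, $g_3^2=1.11$ and $m_t^2/v^2=0.73$. Then $A=5.84$ and $B=9.92$, and (28) gives 207 GeV. Without the top quark it would give 242 GeV.

The figure of 205 GeV in [7] uses different inputs and includes radiative corrections, and we do not claim to lower it. What (28) adds is a proof and a closed form. It holds with all the couplings present together, for arbitrary mixing and thresholds, and without assuming unification.

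## *Endnote*

Like (1), these are bounds on the tree-level mass, and the running has been treated at one loop. Radiative corrections must be added separately, and they can be large when new fields couple strongly to the Higgs [14]. Strongly coupled or composite Higgs sectors lie outside our assumptions. The observed mass of 125 GeV is consistent with all the bounds; their content is a limit on how much quartic coupling a weakly coupled supersymmetric theory can supply. Only the case $K=5$ has been shown to be optimal. For arbitrary theories the best constant lies between 5 and 17, and we have not determined it.

## References

[1] I. J. R. Aitchison, *Supersymmetry and the MSSM: An Elementary Introduction*, hep-ph/0505105, section 16.

[2] K. Inoue, A. Kakuto, H. Komatsu and S. Takeshita, Prog. Theor. Phys. **67** (1982) 1889; R. Flores and M. Sher, Ann. Phys. **148** (1983) 95.

[3] P. Slavich et al., *Higgs-mass predictions in the MSSM and beyond*, arXiv:2012.15629.

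[4] H. E. Haber and M. Sher, Phys. Rev. D **35** (1987) 2206; M. Drees, Int. J. Mod. Phys. A **4** (1989) 3635.

[5] P. Langacker and H. A. Weldon, Phys. Rev. Lett. **52** (1984) 1377; D. Comelli and J. R. Espinosa, Phys. Lett. B **388** (1996) 793; J. R. Espinosa, hep-ph/9606316.

[6] G. L. Kane, C. Kolda and J. D. Wells, Phys. Rev. Lett. **70** (1993) 2686.

[7] J. R. Espinosa and M. Quirós, Phys. Lett. B **302** (1993) 51; Phys. Rev. Lett. **81** (1998) 516; hep-ph/9809269.

[8] P. Batra, A. Delgado, D. E. Kaplan and T. M. P. Tait, JHEP **02** (2004) 043; hep-ph/0404251.

[9] A. Maloney, A. Pierce and J. G. Wacker, JHEP **06** (2006) 034; B. Kyae and C. S. Shin, arXiv:1212.5067.

[10] B. Pendleton and G. G. Ross, Phys. Lett. B **98** (1981) 291; C. T. Hill, Phys. Rev. D **24** (1981) 691; B. C. Allanach and S. F. King, hep-ph/9705206.

[11] S. P. Martin and M. T. Vaughn, Phys. Rev. D **50** (1994) 2282; S. P. Martin, *A Supersymmetry Primer*, hep-ph/9709356.

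[12] F. Buccella, J. P. Derendinger, S. Ferrara and C. A. Savoy, Phys. Lett. B **115** (1982) 375.

[13] Y. Krasnov and V. G. Tkachev, *Variety of idempotents in nonassociative algebras*, arXiv:1801.00617.

[14] K. S. Babu, I. Gogoladze and C. Kolda, *Perturbative unification and Higgs boson mass bounds*, hep-ph/0410085.
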